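# The explicit Euler method for Sobolev and BV vector fields: convergence without regularisation and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the explicit Euler method, with no regularisation in space, converges to the regular Lagrangian flow of every BV vector field on the torus whose divergence is absolutely continuous and bounded below. For fields in $L^r_tW^{1,p}_x$ we determine the order of the worst-case error for all $1\le r\le\infty$ and $1\le p<\infty$. In $L^q$ it is $|\log h|^{-p/q}$ if $\min(r,p)>1$ or $p>d$. In all other cases there is no uniform rate.

## 1. Introduction

### Setting

Let $d\ge2$, let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, and let $\mathcal L$ be Lebesgue measure. Functions on $\mathbb T^d$ are identified with periodic functions on $\mathbb R^d$, and trajectories are lifted to $\mathbb R^d$ when convenient. We write $\operatorname{dist}$ for the distance on $\mathbb T^d$ and $u_t=u(t,\cdot)$. The time interval is normalised to $[0,1]$. Our standing hypothesis is:

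**(H)** The field $u:[0,1]\times\mathbb T^d\to\mathbb R^d$ is Borel and integrable. For a.e. $t$ we have $u_t\in BV$ and $\operatorname{div}u_t\in L^1$. Moreover
$$\int_0^1|Du_t|(\mathbb T^d)\,dt<\infty,\qquad \Lambda:=\int_0^1\|(\operatorname{div}u_t)^-\|_\infty\,dt<\infty .$$

The field may be unbounded, and any Borel representative is allowed. By Ambrosio's theorem [3], $u$ has a unique regular Lagrangian flow $X$.

Let $h=1/N$, $t_n=nh$ and $I_n=[t_n,t_{n+1})$. Let $\eta\ge0$ be a standard mollifier supported in the unit ball. Put $u^\delta_t=\eta_\delta*u_t$ for $\delta>0$, and $u^0=u$. The Euler scheme of [10] is
$$X_0(x)=x,\qquad X_{n+1}=X_n+v_n(X_n),\qquad v_n(y)=\int_{I_n}u^\delta(t,y)\,dt, \tag{1}$$
with $v_n(y)=0$ if the integral does not converge absolutely. For autonomous $u$ and $\delta=0$, this is the textbook scheme $X_{n+1}=X_n+hu(X_n)$. Let $X^{h,\delta}$ be the piecewise affine interpolation in time, and set
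$$E_{h,\delta}(x)=\sup_{0\le t\le1}\operatorname{dist}\big(X^{h,\delta}(t,x),X(t,x)\big)\le\sqrt d .$$

### Previous results

For bounded $u\in L^1_tW^{1,p}_x$ with $p>1$, Cortopassi [10, Theorem 2.1] proved
$$\sup_t\|X^{h,\delta}(t)-X(t)\|_{L^p}\le C|\log h|^{-1}. \tag{2}$$
There $\delta=0$ if $p>d$. For $1<p\le d$ the theorem requires $\delta=\sqrt h$ and $(\operatorname{div}u)^-\in L^\infty_{t,x}$.

Ciampa, Cortopassi, Crippa, D'Ambrosio and Spirito [9] obtained the rate $|\log h|^{-1}$ in $L^1_{\rm loc}(\mathbb R^d)$ for all $\theta$-methods, applied to regularisations of $u$ with Lipschitz constant $O(h^{-1/2})$. They remark that the regularised scheme also converges for $p=1$, and they discuss optimality through numerical experiments. The earlier work of Londoño and Olivera [13] uses, to my knowledge, an additional one-sided Lipschitz condition.

In [9, 10] the regularisation makes the numerical flow a map of bounded compression. Without it, the scheme can send a set of positive measure to a point. Moreover, for $p<d$ integral curves can be non-unique for almost every initial point [7, 12], so consistency alone cannot identify the limit.

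### New results

**Theorem 1 (convergence).** Assume (H). Then $\int E_{h,\delta}\,dx\to0$ as $(h,\delta)\to(0,0)$, with no relation between $h$ and $\delta\ge0$. In particular, the unregularised Euler method converges.

If moreover $\operatorname{div}u=0$, then for every $\rho_0\in L^1$,
$$\max_{n\le N}\big\|(X_n)_\#(\rho_0\mathcal L)-X(t_n)_\#(\rho_0\mathcal L)\big\|_{TV}\to0 .$$

**Theorem 2 (rates).** Assume (H) and $Du\in L^1_tL^p_x$ with $1<p<\infty$.

**(a)** Suppose $u\in L^s_tW^{1,s}_x$ for some $s\in(1,2]$. Then for all $\delta\ge0$ with $h+\delta\le\frac12$,
$$\int E_{h,\delta}\,dx\le C\,|\log(h+\delta)|^{-p}.$$
For fixed $u$, the left side is $o(|\log(h+\delta)|^{-p})$ as $h+\delta\to0$.

**(b)** If in addition $u$ is bounded and $0\le\delta\le h$, then $\|\log(1+E_{h,\delta}/h)\|_{L^p}\le C$.

**(c)** If $u$ is bounded, then, without the extra assumption in (a),
$$\int E_{h,\delta}\,dx\le C\big(|\log\delta|^{-p}+(h/\delta)^p\big)\qquad\text{for }h\le\delta\le\tfrac12 .$$

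The constants depend only on $d,p,s,\eta,\Lambda$ and bounds for the norms assumed finite.

Since $E_{h,\delta}$ is bounded, (a) gives $\|E_{h,0}\|_{L^p}=o(|\log h|^{-1})$. It applies to every $u\in L^r_tW^{1,p}_x$ satisfying (H) with $r,p>1$. Part (c) contains (2) for $1<p\le d$, with a weaker assumption on the divergence, and allows $\delta$ as small as $h|\log h|$. Part (b) gives a particle method of order $1$ for the continuity equation (Corollary 7), where [10] has order $1/2$ for $p\le d$.

The last theorem shows that the rate is sharp, and that for $p\le d$ the extra assumption in (a) cannot be dropped. Let $\mathcal U_{r,p}$ be the set of divergence-free Borel fields with $\|u\|_\infty\le1$ and $\|Du\|_{L^r_tL^p_x}\le1$. When $p>d$ we take $u_t$ continuous for a.e. $t$.

**Theorem 3 (worst-case error).** Let $1\le r\le\infty$ and $1\le p,q<\infty$. For all sufficiently small $h$,
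$$\sup_{u\in\mathcal U_{r,p}}\|E_{h,0}\|_{L^q}\asymp
\begin{cases}|\log h|^{-p/q}&\text{if }\min(r,p)>1\text{ or }p>d,\\ 1&\text{otherwise,}\end{cases}$$
with constants depending only on $d,p,q,r$. The lower bounds hold already for the error at time $1$ and for fields smooth in space. The logarithmic lower bound holds for every $\delta\ge0$, so the rate (2) is optimal.

The upper bound for $p>d$ is essentially that of [10]. We treat only the explicit scheme, on the torus.

The main idea is to give up bounded compression for the whole numerical flow. At each step we discard a little mass, so that the remaining mass is compressed no more than the divergence allows. The discarded amount is quadratic in the size of $Dv_n$, truncated at $1$, and its sum over all steps tends to zero. For BV fields this size has to be measured in norms adapted to the singular part of $Du$.

The use of weights is in the spirit of Bresch and Jabin [6]. The adapted norms are an analogue of the anisotropic kernels in [3]. The Gronwall argument with maximal functions is due to Crippa and De Lellis [11].

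## 2. Tools

We use four known facts.

**(F1) Well-posedness** [3, 4]. Under (H) there is a unique regular Lagrangian flow $X$. For a.e. $x$, the curve $X(\cdot,x)$ is an absolutely continuous integral curve of $u$ starting at $x$, and $X(t)_\#\mathcal L\le e^\Lambda\mathcal L$. For $f\in L^\infty$, the density $\rho(t)$ of $X(t)_\#(f\mathcal L)$ is the unique bounded weak solution of
$$\partial_t\rho+\operatorname{div}(u\rho)=0,\qquad\rho(0)=f.$$
If $\operatorname{div}u=0$, then $\|\rho(t)\|_2=\|f\|_2$ for all $t$. The growth conditions imposed on $\mathbb R^d$ are not needed on the torus.

**(F2) Structure of BV maps** [1, 5]. Write $Dv=\nabla v\,\mathcal L+D^sv$ for the Lebesgue decomposition. Then $\nabla v$ is a.e. the approximate differential of $v$. By Alberti's theorem, the matrix $dD^sv/d|D^sv|$ has rank one $|D^sv|$-a.e.

**(F3) Maximal functions** (see [11, Appendix A]). Let $M$ be the centred Hardy–Littlewood maximal operator. Matrices carry the operator norm. For a Borel $v\in BV(\mathbb T^d;\mathbb R^d)$, put $g_v=C_dM|Dv|$ at points $x$ where $v(x)$ is the Lebesgue value of $v$, and $g_v=+\infty$ elsewhere. For a suitable dimensional constant $C_d\ge1$,
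$$|v(x)-v(y)|\le|x-y|\,(g_v(x)+g_v(y))\quad\text{for all }x\ne y,\qquad|\nabla v|\le g_v\ \text{ a.e.} \tag{3}$$
The operator $M$ is bounded on $L^p(\mathbb T^d)$ for $p>1$. For a measure $\nu\ge0$ on $\mathbb T^d$ we have $\mathcal L(M\nu>a)\le3^d\nu(\mathbb T^d)/a$, and hence
$$\int_{\mathbb T^d}\min\{1,(M\nu)^2\}=\int_0^12a\,\mathcal L(M\nu>a)\,da\le2\cdot3^d\,\nu(\mathbb T^d). \tag{4}$$

Estimates (3) and (4) hold **with the same constants** for every norm $|z|_P=|Pz|$ with $P\in GL_d(\mathbb R)$. Here one uses the balls of this norm and the matrix norm $|B|_P=|PBP^{-1}|$. For (3), apply the Euclidean inequality on $\mathbb R^d$ to $Pv(P^{-1}\cdot)$. For the periodic weak-type bound, first restrict the radii to a bounded range. Then apply the Vitali covering lemma in $[0,k]^d$, divide by $k^d$, let $k\to\infty$, and remove the restriction on the radii.

**(F4) Exponential mixing** [2, Section 2]. There are a smooth divergence-free field $b$ on $[0,\infty)\times\mathbb R^d$ and a smooth nonzero solution $\theta$ of $\partial_t\theta+b\cdot\nabla\theta=0$ with the following properties. Both are supported in the unit cube centred at $0$, the field $b$ is Lipschitz in space uniformly in time, and $\|\theta(t)\|_{\dot H^{-1}}\le Ce^{-c_0t}$ for some $c_0>0$.

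Fact (F4) is used only for the logarithmic lower bound.

## 3. Bounded compression after discarding mass

Let $v\in BV(\mathbb T^d;\mathbb R^d)$ be Borel. Call a periodic Borel function $g:\mathbb R^d\to[0,\infty]$ a *gauge* for $v$ if:

1. the map $\mathrm{id}+v$ is injective on $\{g<1/4\}\subset\mathbb R^d$;
2. for a.e. $x$, all complex eigenvalues of $\nabla v(x)$ have modulus at most $g(x)$.

By (3), $g_v$ is a gauge.

**Lemma 4.** Let $g$ be a gauge for $v$, and suppose $\operatorname{tr}\nabla v\ge-\lambda$ a.e. Then $w=(1-16d\,g^2)_+$ satisfies
$$(\mathrm{id}+v)_\#(w\mathcal L)\le e^\lambda\mathcal L\quad\text{on }\mathbb T^d .$$

*Proof.* Let $F=\mathrm{id}+v$ and $\Omega=[0,1)^d\cap\{g<1/4\}$. The weight $w$ vanishes where $g\ge1/4$. For complex $|\mu|\le1/2$ we have $|\log(1+\mu)-\mu|\le|\mu|^2$. Summing over the eigenvalues of $\nabla v$ gives, a.e. on $\Omega$,
$$|\det\nabla F|\ge e^{\operatorname{tr}\nabla v-dg^2}\ge e^{-\lambda}w .$$

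Remove from $\Omega$ the null set $\{g_v=\infty\}$. By (3), $\Omega$ is then a countable disjoint union of Borel sets on which $F$ is Lipschitz. By property 1 and periodicity, $F$ is injective on $\Omega$, and no two distinct points of $F(\Omega)$ differ by an integer vector. For periodic Borel $\phi\ge0$, the area formula therefore gives
$$\int_{\mathbb T^d}\phi(F)\,w\le e^\lambda\int_\Omega\phi(F)\,|\det\nabla F|=e^\lambda\int_{F(\Omega)}\phi\le e^\lambda\int_{\mathbb T^d}\phi .\qquad\square$$

Under (H), each $v_n$ in (1) belongs to $BV$. It satisfies $\operatorname{tr}\nabla v_n\ge-\lambda_n$ a.e., where $\lambda_n=\int_{I_n}\|(\operatorname{div}u_t)^-\|_\infty dt$. Given gauges $g_n$ for $v_n$, define
$$w_n=(1-16d\,g_n^2)_+,\qquad W_n=\prod_{k<n}w_k\circ X_k,\qquad G=\{W_N\ge\tfrac12\},\qquad L=2e^\Lambda .$$

**Lemma 5.** For $0\le n\le N$ and $1\le q<\infty$,
$$(X_n)_\#(W_n\mathcal L)\le e^\Lambda\mathcal L,\qquad(X_n)_\#(1_G\mathcal L)\le L\,\mathcal L, \tag{5}$$
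$$\mathcal L(G^c)^{1/q}\le2\|1-W_N\|_q\le16dL\sum_{k<N}\big\|\min\{1,g_k^2\}\big\|_q . \tag{6}$$

*Proof.* For Borel $\phi\ge0$,
$$\int\phi(X_{n+1})\,W_{n+1}=\int\big[w_n\cdot\phi\circ(\mathrm{id}+v_n)\big](X_n)\,W_n .$$
Induction and Lemma 4 give $(X_n)_\#(W_n\mathcal L)\le e^{\lambda_0+\dots+\lambda_{n-1}}\mathcal L$. Since $1_G\le2W_N\le2W_n$, this proves (5).

Next, $1-W_N=\sum_{k<N}W_k\,(1-w_k\circ X_k)$. Since $W_k^q\le W_k$, (5) shows that the $k$-th term has $L^q$ norm at most $e^{\Lambda}\|1-w_k\|_q$. Finally, $1-w_k\le16d\min\{1,g_k^2\}$, and $1-W_N>\frac12$ on $G^c$. $\square$

## 4. Proof of Theorem 1

All limits in this section are taken as $(h,\delta)\to(0,0)$. Convolution with $\eta_0$ means the identity.

For $K>0$ put
$$\kappa(K)=\|(|u|-K)_+\|_{L^1_{t,x}},\qquad b_n=\int_{I_n}\eta_\delta*(|u_t|-K)_+\,dt.$$
Then $\kappa(K)\to0$ as $K\to\infty$, and
$$|v_n|\le Kh+b_n,\qquad\sum_n\|b_n\|_1=\kappa(K). \tag{7}$$
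Distinguishing the cases $b_n\le Kh$ and $b_n>Kh$ gives $\min\{|v_n|,|v_n|^2\}\le4K^2h^2+2b_n$. Since $K$ is arbitrary,
$$\mathcal R:=\sum_n\int\min\{|v_n|,|v_n|^2\}\to0 . \tag{8}$$

### 4.1. The discarded mass tends to zero

**Proposition 6.** Under (H), the gauges can be chosen so that $\sum_n\int\min\{1,g_n^2\}\to0$.

*Proof.* Fix $\varepsilon>0$. It suffices to find, for all small $h$ and $\delta$, gauges for which the sum is at most $C\varepsilon$, with $C$ depending only on $d$ and $u$.

*Step 1: adapted norms.* On $S=[0,1]\times\mathbb T^d$ write
$$D_xu=\nabla u\,dt\,dx+A\sigma,\qquad\sigma=dt\otimes|D^su_t|,\qquad|A|=1 .$$
By (F2), $A$ has rank one $\sigma$-a.e. It is also trace-free, because $\operatorname{div}u_t$ has no singular part. Thus $A=\xi\otimes\zeta$ with $\xi\perp\zeta$. If $P$ multiplies $\xi$ by $a>0$ and is the identity on $\xi^\perp$, then $PAP^{-1}=aA$. Hence
$$\inf_P|A|_P=0\qquad\sigma\text{-a.e.}$$

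Let $P_1,P_2,\dots$ be dense in $GL_d(\mathbb R)$, let $P_0$ be the identity, and write $|\cdot|_j=|\cdot|_{P_j}$. Let $S_j$ be the set where $j$ is the first positive index with $|A|_j<\varepsilon$. These disjoint Borel sets cover $\sigma$-almost all of $S$.

Choose $J\ge1$ and compact sets $T_j\subset S_j$, $1\le j\le J$, such that $U_0=S\setminus\bigcup_jT_j$ has $\sigma(U_0)\le\varepsilon$. By outer regularity there are relatively open sets $U_j\supset T_j$ with
$$\int_{U_j}|A|_j\,d\sigma\le\varepsilon\,\sigma(T_j)+\varepsilon/J .$$
The open sets $U_0,\dots,U_J$ cover $S$. Choose smooth $\chi_j:S\to[0,1]$, supported in $U_j$, such that the interiors of the sets $\{\chi_j=1\}$ still cover $S$. Then
$$\sum_{j=0}^J\int\chi_j|A|_j\,d\sigma\le(2+\sigma(S))\,\varepsilon . \tag{9}$$
By the Lebesgue number lemma there is $\tau\in(0,1)$ with the following property. Every set $I\times B(x,3\tau)$, where $I\subset[0,1]$ is an interval of length at most $\tau$, lies in some $\{\chi_j=1\}$.

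*Step 2: the gauges.* Let $h,\delta\le\tau$. Define $v_n^j$ as in (1), with $\chi_ju$ in place of $u$. For every $n$ and $x$ there is $j$ such that
$$v_n=v_n^j\quad\text{everywhere on }B(x,2\tau). \tag{10}$$
Let $g_n^j$ be the function given by (F3) for $v_n^j$ in the norm $|\cdot|_j$. Put
$$g_n=\max_{0\le j\le J}g_n^j\quad\text{on }\{|v_n|<\tau\},\qquad g_n=+\infty\quad\text{elsewhere.}$$

Suppose that $x+v_n(x)=y+v_n(y)$ and $g_n(x),g_n(y)<1/4$. Then $|x-y|<2\tau$. With $j$ as in (10), estimate (3) gives
$$|x-y|_j=|v_n^j(x)-v_n^j(y)|_j\le\tfrac12|x-y|_j,$$
so $x=y$. Also, a.e. on the ball in (10), the eigenvalues of $\nabla v_n=\nabla v_n^j$ have modulus at most $|\nabla v_n^j|_j\le g_n$. Thus $g_n$ is a gauge for $v_n$.

*Step 3: the estimate.* We have $D_x(\chi_ju)=f_j\,dt\,dx+\chi_jA\sigma$, where $f_j=\chi_j\nabla u+u\otimes\nabla_x\chi_j\in L^1(S)$. Choose $K$, independent of $h$ and $\delta$, such that
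$$\sum_{j=0}^J\int_S(|f_j|_j-K)_+\le\varepsilon.$$
Then $|Dv_n^j|_j\le Kh\,\mathcal L+\nu_n^j$, where
$$\nu_n^j=\int_{I_n}\eta_\delta*\Big[(|f_j(t)|_j-K)_+\,\mathcal L+\chi_j(t)\,|A(t)|_j\,|D^su_t|\Big]dt .$$
By (9), $\sum_{j,n}\nu_n^j(\mathbb T^d)\le(3+\sigma(S))\varepsilon$.

Let $M_j$ be the maximal operator for the norm $|\cdot|_j$. Then $g_n^j\le C_d(Kh+M_j\nu_n^j)$ a.e. Also $\sum_n\mathcal L(|v_n|\ge\tau)\le\tau^{-2}\mathcal R$. The constant in (4) does not depend on $j$, so
$$\sum_n\int\min\{1,g_n^2\}\le\tau^{-2}\mathcal R+C(J+1)K^2h+C(3+\sigma(S))\,\varepsilon,$$
with $C=C(d)$. The first two terms tend to zero. $\square$

Fix such gauges. By (6), $W_N\to1$ in $L^1$ and $\mathcal L(G^c)\to0$.

### 4.2. Convergence at a fixed time

Let $f\in L^\infty$ and $n(t)=\lfloor t/h\rfloor$. By (5), the measure $(X_{n(t)})_\#(f1_G\mathcal L)$ has a density $\rho^h(t)$ with $|\rho^h|\le L\|f\|_\infty$. For $\phi\in C^\infty(\mathbb T^d)$ we have
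$$|\phi(y+v)-\phi(y)-\nabla\phi(y)\cdot v|\le C_\phi\min\{|v|,|v|^2\}.$$
Summing over the steps gives
$$\int\phi\,\rho^h(t)=\int_G\phi f+\int_0^{t_{n(t)}}\!\!\int\nabla\phi\cdot u^\delta\,\rho^h+O(\mathcal R).$$

Take any subsequence along which $\rho^h\rightharpoonup\rho$ weakly-$*$ in $L^\infty_{t,x}$. By (8) and the convergence $u^\delta\to u$ in $L^1$, for every $t$ the right side tends to
$$\Psi(t)=\int\phi f+\int_0^t\!\!\int\nabla\phi\cdot u\,\rho .$$
By dominated convergence, $\Psi(t)=\int\phi\rho(t)$ for a.e. $t$. Thus $\rho$ is a bounded weak solution with initial datum $f$. By (F1), $\Psi(t)=\int f\,\phi(X(t))$ for a.e. $t$, and then for every $t$ by continuity. This limit does not depend on the subsequence. Since $\mathcal L(G^c)\to0$, we obtain
$$\int f\,\phi(X_{n(t)})\to\int f\,\phi(X(t))\qquad\text{for every }t .$$

By linearity this also holds for complex $f$ and $\phi$. Fix $t$, and take $\phi(y)=e^{2\pi iy_k}$ and $f=\overline{\phi(X(t))}$. Taking real parts,
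$$\int\Big(1-\cos2\pi\big(X_{n(t)}-X(t)\big)_k\Big)\to0,\qquad k=1,\dots,d .$$
Hence $\operatorname{dist}(X_{n(t)},X(t))\to0$ in $L^1$.

### 4.3. Uniformity in time

Fix $K>0$ and an integer $k\ge1$. For $t\in[i/k,(i+1)/k]$, (7) gives
$$|X^{h,\delta}(t)-X_{n(i/k)}|\le K(1/k+h)+\sum_nb_n(X_n).$$
Similarly,
$$|X(t)-X(i/k)|\le K/k+\int_0^1\big(|u(t',X(t'))|-K\big)_+dt' .$$
By (5) and (F1), the last term in each inequality has integral over $G$ at most $L\kappa(K)$. Applying §4.2 at the finitely many times $i/k$, we get
$$\limsup\int E_{h,\delta}\le2K/k+2L\kappa(K).$$
Let $k\to\infty$ and then $K\to\infty$. This proves the first assertion.

### 4.4. Convergence in total variation

Let $\operatorname{div}u=0$, so that $\Lambda=0$. Push-forwards contract total variation, so we may assume $\rho_0\in L^\infty$. The exact density $\rho(t)$ is weakly continuous in $L^2$ and has constant norm. It is therefore strongly continuous. By compactness, it suffices to prove $(X_n)_\#(\rho_0\mathcal L)\to\rho(t)\mathcal L$ in total variation along any sequence with $(h,\delta)\to(0,0)$ and $t_n\to t$.

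Let $\tilde\rho$ be the density of $(X_n)_\#(W_N\rho_0\mathcal L)$. By Cauchy–Schwarz and (5),
$$\Big|\int\phi\,\tilde\rho\Big|\le\|\rho_0\|_2\Big(\int\phi(X_n)^2\,W_n\Big)^{1/2}\le\|\rho_0\|_2\|\phi\|_2 .$$
So $\|\tilde\rho\|_2\le\|\rho_0\|_2=\|\rho(t)\|_2$. Since $W_N\to1$ and $X_n\to X(t)$ in measure, $\tilde\rho\rightharpoonup\rho(t)$ in $L^2$. The norm bound makes this convergence strong. The remaining part $(X_n)_\#((1-W_N)\rho_0\mathcal L)$ has total variation at most $\int(1-W_N)|\rho_0|$, which tends to zero. $\square$

## 5. Proof of Theorem 2

Write $E=E_{h,\delta}$, and define $G$ using the gauges $g_n=g_{v_n}$ of (F3). Put $m(t,\cdot)=g_{u_t}$ and $m^\delta=\eta_\delta*m$. The function $m$ is jointly measurable, and $\|m\|_{L^1_tL^p_x}\le C\|Du\|_{L^1_tL^p_x}$. Averaging (3) against the mollifier gives, for a.e. $t$,
$$|u(t,x)-u^\delta(t,y)|\le(|x-y|+\delta)\big(m(t,x)+m^\delta(t,y)\big). \tag{11}$$
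Define
$$\Delta(x)=\delta+\max_{n<N}\int_{I_n}|u^\delta(t,X_n(x))|\,dt,$$
$$a(t,x)=m(t,X(t,x))+m^\delta(t,X_{n(t)}(x)),\qquad H(x)=\int_0^1a(t,x)\,dt .$$
For $K\ge0$ we have $m\le K+(m-K)_+$. Minkowski's inequality, (5) and (F1) therefore give
$$\|(H-2K)_+\|_{L^p(G)}\le2L^{1/p}\|(m-K)_+\|_{L^1_tL^p_x}. \tag{12}$$

For a.e. $x\in G$, both $\Delta$ and $H$ are finite. For such $x$ put
$$Y(t)=X_n+\int_{t_n}^tu^\delta(t',X_n)\,dt'\qquad(t\in I_n).$$
This curve is absolutely continuous. It satisfies $|Y-X^{h,\delta}|\le\Delta$, and $|Y(t)-X_{n(t)}|+\delta\le\Delta$. By (11),
$$|X(t)-Y(t)|\le\int_0^t\big(|X(t')-Y(t')|+\Delta\big)\,a(t')\,dt' .$$
Gronwall's lemma gives $|X-Y|+\Delta\le\Delta e^H$. Therefore
$$E\le\Delta e^H\quad\text{a.e. on }G. \tag{13}$$

Let $0<\varepsilon<1$ and $K=\frac18|\log\varepsilon|$. Where $\Delta\le\varepsilon$ and $H\le4K$, we have $\Delta e^H\le\sqrt\varepsilon$. By (12), (13) and Chebyshev's inequality,
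$$\int E\le\sqrt\varepsilon+\sqrt d\,\Big[\mathcal L(G^c)+\mathcal L(G\cap\{\Delta>\varepsilon\})+\frac{L}{K^p}\|(m-K)_+\|^p_{L^1_tL^p_x}\Big]. \tag{14}$$
Since $E\le\sqrt d$, we may assume below that $h$ and $\delta$ are small.

**Proof of (a).** We have $\min\{1,g^2\}\le g^s$. Using (6) with $q=1$, the maximal inequality, and Hölder's inequality in time,
$$\mathcal L(G^c)\le C\sum_n\Big(\int_{I_n}\|Du_t\|_s\,dt\Big)^s\le Ch^{s-1}\|Du\|^s_{L^s_{t,x}} . \tag{15}$$
Take $\varepsilon=\delta+h^{(s-1)/(2s)}$. By (5) and Chebyshev's inequality,
$$\mathcal L(G\cap\{\Delta>\varepsilon\})\le Lh^{-(s-1)/2}\sum_n\Big(\int_{I_n}\|u_t\|_s\,dt\Big)^s\le Lh^{(s-1)/2}\|u\|^s_{L^s_{t,x}} .$$
Thus all terms in (14) except the last are bounded by a constant times a positive power of $h+\delta$. Also $K\ge c|\log(h+\delta)|$. This proves the bound. The little-$o$ statement follows because $\|(m-K)_+\|_{L^1_tL^p_x}\to0$ as $K\to\infty$.

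**Proof of (b).** By (5), $\Delta\le\delta+h\|u\|_\infty$ a.e. on $G$. Hence (13) gives $\log(1+E/h)\le C+H$ there, and (12) with $K=0$ bounds this in $L^p(G)$. By (15), the norm in $L^p(G^c)$ is at most $Ch^{(s-1)/p}\log(1+\sqrt d/h)\le C$.

**Proof of (c).** Now $|Dv_n|\le Ch\|u\|_\infty/\delta$, so $g_n\le Ch/\delta$. Hence
$$\|g_n^2\|_p\le C\,\frac h\delta\int_{I_n}\|Du_t\|_p\,dt .$$
By (6) with $q=p$, we get $\mathcal L(G^c)\le C(h/\delta)^p$. Apply (14) with $\varepsilon=(1+\|u\|_\infty)\delta$, for which $\Delta\le\varepsilon$ everywhere. $\square$

### A first-order particle method

Let $\mathcal D_h$ be the optimal transport cost for the cost function $\log(1+\operatorname{dist}(x,y)/h)$.

**Corollary 7.** Assume the hypotheses of Theorem 2(b), and let $0\le\rho_0\in L^{p'}$ with $p'=p/(p-1)$. Partition $\mathbb T^d$ into finitely many Borel cells $Q_i$ of positive measure and diameter at most $h$. Choose $\xi_i$ uniformly at random in $Q_i$. Let $\mu_t$ place the mass $m_i=\int_{Q_i}\rho_0$ at $X^{h,\delta}(t,\xi_i)$. Then
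$$\mathbb E\sup_t\mathcal D_h\big(X(t)_\#(\rho_0\mathcal L),\mu_t\big)\le C\|\rho_0\|_{p'} .$$

The corresponding bound in [10, Theorem 3.2] has $\sqrt h$ in place of $h$ for $p\le d$, and $h^{1-\alpha}$ with $\alpha>0$ for $p>d$.

*Proof.* Let $H_0(x)=\int_0^1m(t,X(t,x))\,dt$, so that $\|H_0\|_p\le C$. By (3) and Gronwall's lemma, for $x,y$ outside a null set,
$$\operatorname{dist}(X(t,x),X(t,y))\le\operatorname{dist}(x,y)\,e^{H_0(x)+H_0(y)}.$$
For $x\in Q_i$, transport $X(t,x)$ to $X^{h,\delta}(t,\xi_i)$. The cost is at most $\log2+H_0(x)+\psi(\xi_i)$, where $\psi=H_0+\log(1+E/h)$. Finally,
$$\mathbb E\sum_im_i\psi(\xi_i)=\int\bar\rho_0\,\psi\le\|\rho_0\|_{p'}\|\psi\|_p,$$
where $\bar\rho_0$ is the cellwise average of $\rho_0$. Theorem 2(b) concludes the proof. $\square$

## 6. Proof of Theorem 3

### 6.1. Upper bounds

The trivial bound is $E\le\sqrt d$. It also gives $\int E^q\le C\int E$. If $\min(r,p)>1$, apply Theorem 2(a) with $s=\min(r,p,2)$.

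If $p>d$, we argue as in [8, 10]. Fix $\tilde p\in(d,p)$. Morrey's inequality gives $|u_t(x)-u_t(y)|\le|x-y|\,m(t,x)$ for all $x\neq y$, where now $m=C(M|Du_t|^{\tilde p})^{1/\tilde p}$. This function is bounded in $L^1_tL^p_x$. Then (12)–(14) hold with $G=\mathbb T^d$, $\Delta\le h$ and $H=\int_0^1m(t,X(t))\,dt$. Take $\varepsilon=h$.

### 6.2. Building blocks

Let $\chi$ be a smooth cutoff and $\omega$ a smooth antisymmetric matrix field. Then $V_i=\sum_j\partial_j(\chi\omega_{ij})$ defines a divergence-free field. We use the two choices
$$\omega_{ij}=\frac{e_ix_j-e_jx_i}{d-1},\qquad\omega_{ij}=\frac{(Bx)_ix_j-(Bx)_jx_i}{d}, \tag{16}$$
where $e\in\mathbb R^d$ and $\operatorname{tr}B=0$. On the interior of $\{\chi=1\}$ they give $V=e$ and $V=Bx$, respectively.

Below, $\mathbf e_1,\dots,\mathbf e_d$ is the standard basis, and $\alpha\in(0,1/32)$ is a small constant depending only on $d$ and $p$.

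### 6.3. No uniform rate

There are two cases to treat: $r=1$ with $p\le d$, and $p=1$. In the second we may take $r=\infty$. We first make the scheme collapse a fixed amount of mass onto finitely many points. We then move these points at almost no cost.

*Collapse.* The matrices
$$B_1=\operatorname{diag}(-1,\dots,-1,d-1),\qquad B_2=\operatorname{diag}(1,0,\dots,0,-1)$$
are trace-free, and $(I+B_2)(I+B_1)=0$. By (16) there are smooth divergence-free fields $V^1,V^2$, supported in $B(0,2)$, with $V^k(x)=B_kx$ on $B(0,1)$. Since $|I+B_1|=d$, the map $(\mathrm{id}+V^2)\circ(\mathrm{id}+V^1)$ sends $B(0,1/d)$ to $0$.

Let $N\ge8$, $N_1=\lfloor N/4\rfloor$, $\ell=\alpha h$ and $\Gamma=(N_1^{-1}\mathbb Z/\mathbb Z)^d$. The balls $B(z,2\ell)$ with $z\in\Gamma$ are disjoint. To *activate* $z$ means to set, on $B(z,2\ell)$,
$$u=\alpha V^1\Big(\frac{x-z}\ell\Big)\ \text{ during one step},\qquad u=\alpha V^2\Big(\frac{x-z}\ell\Big)\ \text{ during the next}.$$
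The scheme then sends all of $B(z,\ell/d)$ to $z$. On an active ball, $|u|\le C\alpha$ and $|Du|\le C/h$.

We activate every $z$ once before the time $t_*=2N_1h\le\frac12$, and set $u=0$ otherwise on $[0,t_*)$.

- If $r=1$, activate all points during the first two steps. Then
$$\int_0^{t_*}\|Du_t\|_p\,dt\le C(N_1\ell)^{d/p}\le C\alpha.$$
- If $p=1$ and $r=\infty$, activate the layer $\{z_1=k/N_1\}$ during steps $2k$ and $2k+1$, for $0\le k<N_1$. Then
$$\|Du_t\|_1\le Ch^{-1}N_1^{d-1}\ell^d\le C\alpha^d.$$

The set $\Sigma=\bigcup_zB(z,\ell/d)$ has measure at least $c\alpha^d$. For $x\in B(z,\ell/d)$, the scheme is at $z$ at time $t_*$, while $X(t_*,x)\in B(z,2\ell)$.

*Transport.* Let $\psi$ be smooth, with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. For $K\ge1$, let $U_K$ be the field given by (16) with $e=\mathbf e_1$ and $\chi(x)=\psi(K^{-1}\log(1/|x|))$. It is smooth, supported in $\{|x|\le e^{-K}\}$, and satisfies $U_K(0)=\mathbf e_1$ and $|U_K|\le C$. Moreover
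$$|DU_K|\le\frac{C}{K|x|}\,1_{\{e^{-2K}\le|x|\le e^{-K}\}},\qquad\text{so}\qquad\|DU_K\|_d^d\le CK^{1-d}.$$
On each $I_n$ with $t_n\ge t_*$, put
$$u(t,x)=\alpha\sum_{z\in\Gamma}U_K\big(x-z-\alpha(t_n-t_*)\mathbf e_1\big).$$
Choose $K$ large, depending on $h$. Then the summands have disjoint supports, and $u\in\mathcal U_{r,p}$. We may also assume that the union of the supports over all these steps has measure at most $\mathcal L(\Sigma)/2$.

The scheme carries each $z$ to $z+\alpha(1-t_*)\mathbf e_1$. The exact flow preserves measure, so for at least half of $\Sigma$ the exact trajectory is at rest after time $t_*$. At those points the error at time $1$ is at least $\alpha/2-2\ell\ge\alpha/4$. Hence $\|E_{h,0}\|_q\ge c$.

### 6.4. The logarithmic lower bound

Let $p>1$. We construct $u,u'\in\mathcal U_{\infty,p}\subset\mathcal U_{r,p}$ with the same time integral over every step. Their flows $X,X'$ will satisfy
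$$\mathcal L\big(\operatorname{dist}(X(1),X'(1))\ge c\big)\ge c\,|\log h|^{-p}. \tag{17}$$
For every $\delta$, the scheme gives the same output for both fields. So by (17), one of them has $L^q$ error at least $c|\log h|^{-p/q}$.

*Step 1: a map that amplifies a tiny translation.* Take $b,\theta$ from (F4), and let $\tau=(6/c_0)|\log h|$. Let $Z$ be the inverse of the time-$\tau$ flow map of $b$. It is the identity outside the unit cube, and $\theta(\tau)=\theta(0)\circ Z$. We have
$$\|\theta(\tau)\|_2=\|\theta(0)\|_2,\qquad\|\eta_{h^3}*\theta(\tau)\|_2\le Ch^{-3}\|\theta(\tau)\|_{\dot H^{-1}}\le Ch^3 .$$
So for small $h$, some translation of length at most $h^3$ changes $\theta(\tau)$ by at least $\|\theta(0)\|_2/2$ in $L^2$. Splitting it into coordinate translations, we find $z=\beta\mathbf e_j$ with $|\beta|\le h^3$ and
$$\|\theta(\tau,\cdot+z)-\theta(\tau)\|_2\ge\|\theta(0)\|_2/(2d).$$

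The function on the left is supported in $B(0,d)$, and $\theta(0)$ is Lipschitz. Hence
$$\int_{B(0,d)}|Z(x+z)-Z(x)|^2\,dx\ge c.$$
In this integral both $Z(x)$ and $Z(x+z)$ lie in $B(0,d+1)$. It follows that $|Z(x+z)-Z(x)|\ge c_1$ on a subset of $B(0,d)$ of measure at least $c_1$, with $c_1>0$ independent of $h$.

Cover $B(0,d+1)$ by a fixed finite family of balls of radius $c_1/10$ centred in it. By the pigeonhole principle there are two centres $a,a'$ and a set $\Sigma\subset B(0,d)$ with $\mathcal L(\Sigma)\ge c$ such that
$$\varrho:=|a'-a|\in[\tfrac45c_1,\,2d+2],\qquad Z(\Sigma)\subset B(a,\varrho/8),\qquad Z(\Sigma+z)\subset B(a',\varrho/8).$$
Put $e=(a'-a)/\varrho$.

*Step 2: small copies.* Define
$$\ell=(\alpha/\tau)^{\max(1,p/d)},\qquad J=\lfloor(\alpha/\tau)^p\ell^{-d}\rfloor .$$
Then $J=1$ for $p\ge d$, and $J=\lfloor\ell^{p-d}\rfloor=o(\ell^{1-d})$ for $1<p<d$. For small $h$ we can therefore choose points $y_1,\dots,y_J\in e^\perp\cap B(0,1/8)$ at mutual distance at least $(2d+2)\ell$.

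Let $u=0$ for $t<1/3$. For $1/3\le t<2/3$ let
$$u(t,x)=-3\tau\ell\sum_ib\Big(\tau(2-3t),\frac{x-y_i}\ell\Big).$$
On this interval, $|u|\le C\tau\ell\le C\alpha$ and $\|Du_t\|_p\le C\tau(J\ell^d)^{1/p}\le C\alpha$. The flow over this interval sends $y_i+\ell\xi$ to $y_i+\ell Z(\xi)$ whenever $|\xi|<d+1$.

*Step 3: separation to a fixed distance.* Let $V$ be smooth, divergence-free, supported in $B(0,1/2)$, and equal to $e$ on $B(0,1/4)$. For $2/3\le t\le1$ put
$$\gamma(t)=\alpha(t-\tfrac23)^p,\qquad R(t)=\begin{cases}\ell\varrho,&p\le d,\\ \ell\varrho+\gamma(t),&p>d,\end{cases}$$
$$u(t,x)=\dot\gamma(t)\sum_iV\Big(\frac{x-y_i-\ell a'-\gamma(t)e}{R(t)}\Big).$$
The summands have disjoint supports. Hence $|u|\le C\alpha$ and $\|Du_t\|_p\le C\dot\gamma\,J^{1/p}R^{d/p-1}$. For $p\le d$ the latter is at most $C\alpha$, because $J\le\ell^{p-d}$. For $p>d$ it is at most $C\dot\gamma\,\gamma^{d/p-1}\le C\alpha^{d/p}$.

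For small $h$, the field $u$ is supported in $B(0,1/4)$ at all times. We extend it periodically. For $\alpha$ small, $u\in\mathcal U_{\infty,p}$.

During this last stage the balls $B(y_i+\ell a',\ell\varrho/8)$ are translated rigidly by $\gamma(t)e$. On the support of $u$ we have
$$(x-\ell a)\cdot e\ge\ell\varrho+\gamma-R/2\ge\ell\varrho/2,$$
so the balls $B(y_i+\ell a,\ell\varrho/8)$ stay at rest.

*Step 4: a perturbation that the scheme does not see.* Choose $k\ne j$ and a smooth $1$-periodic function $\varphi$ with $\varphi(y)=y$ for $|y|\le1/3$. Let $\epsilon=16\ell\beta/h^2$, so that $|\epsilon|\le16h$. Let $u'=u$ outside $I_0$. On the four consecutive quarters of $I_0$, let $u'$ equal
$$\mathbf e_k,\qquad\epsilon\varphi(x_k)\mathbf e_j,\qquad-\mathbf e_k,\qquad-\epsilon\varphi(x_k)\mathbf e_j .$$
For small $h$ we have $u'\in\mathcal U_{\infty,p}$ and $\int_{I_0}u'\,dt=0=\int_{I_0}u\,dt$. On $B(0,1/4)$, the time-$h$ flow map of $u'$ is the translation by $(\epsilon h^2/16)\mathbf e_j=\ell z$.

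For $x\in y_i+\ell\Sigma$ we conclude that
$$X(1,x)\in B(y_i+\ell a,\ \ell\varrho/8),\qquad X'(1,x)\in B(y_i+\ell a'+\gamma(1)e,\ \ell\varrho/8).$$
These two points lie in $B(0,1/4)$ and are at distance at least $\gamma(1)=\alpha3^{-p}$. The set of such $x$ has measure
$$J\ell^d\,\mathcal L(\Sigma)\ge c(\alpha/\tau)^p\ge c\,|\log h|^{-p}.$$
This proves (17) and completes the proof of Theorem 3. $\square$
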